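\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{proof}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cip}{\stackrel{\mathbf{P}}{\longrightarrow}}

\begin{document}
\title{\textsc{Non-normal limits in time series and the block bootstrap}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block bootstrap is generally believed to work only for asymptotically normal statistics, but its failure in nonstandard time series problems has been established one estimator at a time. We prove a general statement. Suppose that the data are stationary with mixing coefficients $\beta(\cdot)$, and that the block length $\ell=o(n)$ satisfies $(n/\ell)\beta(\kappa\ell)\to0$ for some $\kappa$. If the moving or nonoverlapping block bootstrap consistently estimates the limit law of a measurable statistic, then that law is normal. The same holds for the circular and stationary bootstraps when the ends of the sample have no influence on the statistic. The mixing condition is sharp for polynomial rates: with shorter blocks, every law on the line can be bootstrapped consistently. Without the condition on the ends, the circular bootstrap can be consistent for a two-point limit even with 1-dependent data.
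\end{abstract}

\section{Introduction}\label{intro}
Inference from a stationary time series $X_1,\ldots,X_n$ usually rests on the distribution of a root
\begin{equation}\label{root}
T_n=c_n(\hat\theta_n-\theta_n),
\end{equation}
where $\hat\theta_n$ is an estimator, $\theta_n$ is its target and $c_n$ is a rate of convergence. The block bootstrap of K\"unsch (1989) and Liu and Singh (1992) estimates this distribution without a model for the dependence. It pastes together randomly chosen stretches of $\ell$ consecutive observations, recomputes the estimator, and uses the conditional law of $c_n(\hat\theta_n^*-\hat\theta_n)$.

The method would be especially useful for thresholds, extremes and cube-root estimators, whose limits are not normal and involve awkward nuisance parameters. The received view, however, is that the block bootstrap applies to mean-like statistics with normal limits; see, for example, the introduction of Tewes, Politis and Nordman (2019). In this paper we determine when this view is a theorem.

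The published results of this kind concern particular classes of statistics. For independent data, necessary conditions for consistency were given by Gin\'e and Zinn (1989) for the mean, by Mammen (1992) for linear statistics, and by Fang and Santos (2019) for directionally differentiable functions of asymptotically Gaussian estimators. For strongly mixing data, Radulovi\'c (1996) proved that, under uniform integrability, the central limit theorem for the mean is equivalent to its block bootstrap version. Tewes, Politis and Nordman (2019) extended this to other dependence structures. Lahiri (1995) found a random limit for the block bootstrap of heavy-tailed sums, and Sharipov and Wendler (2013) proved inconsistency for sample quantiles with non-normal limits. All of these arguments start from an explicit form or expansion of the statistic.

We assume nothing about the statistic beyond measurability. Our main result, Proposition \ref{main}, says that if $(n/\ell)\beta(\kappa\ell)\to0$ for some $\kappa$, then the moving and nonoverlapping block bootstraps can be consistent only for normal limits. The circular and stationary bootstraps obey the same rule under a condition on the ends of the sample. We also show that the received view is false without such restrictions. When $\beta(q)=O(q^{-a})$, the conclusion holds for $\ell\gg n^{1/(1+a)}$ and can fail for any $\ell\ll n^{1/(1+a)}$. For the circular bootstrap it can fail with 1-dependent data.

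Consistency makes the bootstrap estimator, centered at $\theta_n$, behave like a sum of two independent copies of the limit. Kosorok (2008), Sen, Banerjee and Woodroofe (2010) and Seijo and Sen (2011) used this observation to study the bootstrap of the Grenander and change-point estimators. We combine it with the fact that a resample misses a fixed fraction of the series. Under dependence the missing observations may be predictable from the others, so the loss has to be measured in terms of information. We do this by extending Shearer's entropy inequality (Chung et al., 1986) to random blocks of a mixing sequence. The resulting inequality controls the tails of the limit, the influence of rare events, and the Hoeffding decomposition of the statistic. The idea of studying the bootstrap through that decomposition is, to our knowledge, due to van Zwet.

Section \ref{schemes} describes the resampling schemes and the assumptions. Section \ref{clt} gives a central limit theorem for functions of independent variables, which is used in Section \ref{incons} to prove the main result. The counterexamples are in Section \ref{cons}, and applications are in Section \ref{discussion}. The longer proofs are collected in the Appendix.

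\section{The problem and the resampling schemes}\label{schemes}
Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with values in a standard Borel space. The sequence may change with $n$. Write $\beta(q)$ for the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge q}$ and the product of their laws. This is also the expected distance between the conditional and unconditional laws of the future. By induction, $k$ stretches that are at least $q$ time units apart have a joint law within $(k-1)\beta(q)$ of the product law.

In (\ref{root}), $\hat\theta_n$ is any real measurable function of the data, and $c_n>0$ and $\theta_n$ are any constants. Intervals of time are intervals of integers. Point masses are counted as normal laws.

\subsection{Block bootstrap}
A \emph{block} is a pair $(s,\Lambda)$, and its \emph{content} is $(X_s,\ldots,X_{s+\Lambda-1})$. Given an integer $\ell=\ell_n$, blocks are drawn independently, and their contents are concatenated until $n$ observations have been obtained. We consider four ways of drawing a block.
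\medskip

\noindent{\bf Scheme 1 (Moving blocks)}: $\Lambda=\ell$ and $s$ is uniform on $[1,n-\ell+1]$.
\medskip

\noindent{\bf Scheme 2 (Nonoverlapping blocks)}: $\Lambda=\ell$ and $s$ is uniform on $\{1+j\ell:0\le j<\lfloor n/\ell\rfloor\}$ (Carlstein, 1986).
\medskip

\noindent{\bf Scheme 3 (Circular blocks)}: $\Lambda=\ell$, $s$ is uniform on $[1,n]$, and time is read modulo $n$ (Politis and Romano, 1992).
\medskip

\noindent{\bf Scheme 4 (Stationary bootstrap)}: as in Scheme 3, but $\Lambda$ is geometric with mean $\ell$ and independent of $s$ (Politis and Romano, 1994).
\medskip

The bootstrap estimator $\hat\theta_n^*$ is normally $\hat\theta_n$ evaluated at the resample, but we allow any measurable function of the contents drawn. Put $T_n^*=c_n(\hat\theta_n^*-\theta_n)$. A scheme is \emph{consistent with limit $L$} if $T_n$ converges in law to $L$ and the conditional law of $T_n^*-T_n$ given the data converges weakly to $L$ in probability. Since $\theta_n$ is arbitrary, this includes consistency up to a constant bias.

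We will use the following conditions:
\begin{enumerate}[(I)]
\item $\ell/n\to0$, and $(n/\ell)\beta(\kappa\ell)\to0$ for some integer $\kappa\ge1$.
\item There are integers $a_n$ with $a_n/\ell\to\infty$, and statistics $T_n'$ that depend only on $(X_t:a_n<t\le n-a_n)$, such that $T_n-T_n'\cip0$.
\end{enumerate}
Under exponential mixing, (I) holds for every $\ell=o(n)$ with $\liminf\ell/\log n>0$. Condition (II) is needed only for Schemes 3 and 4.

\section{A central limit theorem}\label{clt}
Let $Y=(Y_1,\ldots,Y_r)$ have independent coordinates. Let $Y'$ be an independent copy, and let $Y^i$ be $Y$ with $Y_i$ replaced by $Y_i'$. A square integrable complex function of $Y$ has an orthogonal Hoeffding decomposition $g=\sum_{A\subset[1,r]}g_A$. Write $\|\cdot\|$ for the $L^2$ norm, $\E_i$ for integration over $Y_i$, and $\Delta_A=\prod_{i\in A}(I-\E_i)$. For $R>1$ define
\begin{equation}\label{norm}
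\|g\|_{(R)}^2:=\sum_AR^{|A|}\|g_A\|^2=\sum_A(R-1)^{|A|}\|\Delta_Ag\|^2 .
\end{equation}

We first treat functions on $\{-1,1\}^d$ with the uniform measure. Such a function is identified with its multilinear extension, and $D_j$ denotes the $j$th partial derivative. The next lemma is proved in Section \ref{pcube}.

\begin{lemma}\label{cube}
Let $f_n:\{-1,1\}^{d_n}\to\mathbb R$, let $R>1$ and let $t_1,t_2,\ldots\to\infty$. Suppose that $\sup_n\|f_n\|_{(R)}<\infty$, that $\sup_n\|e^{\iu t_mf_n}\|_{(R)}<\infty$ for each $m$, and that $\max_j|D_jf_n|\cip0$. Then every subsequential limit law of $f_n$ is normal.
\end{lemma}

The essential hypothesis is the one on $e^{\iu tf_n}$, in which $R$ does not depend on $t$. The square of a normalized sum satisfies the other two. In Section \ref{ppool} we extend the lemma to general product spaces.

\begin{prop}\label{pool}
Let $\sigma_n$ be a real function of $r_n$ independent variables, converging in law to $L$. Let $R>1$ and $t_1,t_2,\ldots\to\infty$. Suppose that
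\begin{enumerate}[(i)]
\item $\sup_n\|\sigma_n\|_{(R)}<\infty$;
\item $\sup_n\|e^{\iu t_m\sigma_n}\|_{(R)}<\infty$ for each $m$;
\item $\max_i|\sigma_n(Y)-\sigma_n(Y^i)|\cip0$.
\end{enumerate}
Then $L$ is normal.
\end{prop}

\section{Inconsistency of the block bootstrap}\label{incons}
Until Proposition \ref{main} we assume that (I) holds, that the scheme is consistent with limit $L$, and that (II) holds in the case of Schemes 3 and 4. We put $q=\kappa\ell$.

Scheme 2 needs no separate treatment. It is Scheme 1 with block length one, applied to the sequence of nonoverlapping blocks, and that sequence satisfies (I) with $\kappa+1$ in place of $\kappa$. The leftover observations do no harm. For Scheme 1 we will use only that $T_n$ is a random variable and that at most $3n/(2\ell)$ blocks are drawn.

\subsection{Reduction to independent segments}
Let $\mu$ be the measure on blocks that gives mass $2/\ell$ to each admissible start and spreads it according to the law of $\Lambda$. Let $\Pi$ be a Poisson process with intensity $\mu$, independent of the data. It has about $2n/\ell$ points. Listed in random order they are independent draws of a block, and with probability tending to one there are enough of them to form a resample. From now on we compute $T_n^*$ in this way, setting it to zero if the supply runs out. This changes its conditional law by $o(1)$ in total variation.

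For a set $A$ of blocks, let $\nu_A$ be the conditional law of $T_n^*$ given the data when only the points of $\Pi$ in $A$ are supplied. Let $\mathcal A$ be the set of all blocks. We metrize weak convergence by
\[
d(\nu,\nu')=\sum_j2^{-j}|\nu(\varphi_j)-\nu'(\varphi_j)|,
\]
for suitable continuous functions $|\varphi_j|\le1$. Let $L_t$ be the translate of $L$ by $t$, and write $L\varphi(t)=\int\varphi\,dL_t$. Consistency gives
\begin{equation}\label{shift}
d(\nu_{\mathcal A},L_{T_n})\cip0 .
\end{equation}

A \emph{random cut of range $w$} is the set of blocks that meet at least one of a bounded number of random intervals. The intervals have length $O(\ell)$ and are independent of the data and of $\Pi$. Each is placed uniformly over at least $w$ positions, but they may depend on one another. The following lemma is proved in Section \ref{pcut}.

\begin{lemma}\label{cut}
Let $D$ be a random cut of range $w$, with $w/\ell\to\infty$. Then $\E\,d(\nu_A,\nu_{A\setminus D})\to0$ for any nonrandom sets of blocks $A=A_n$.
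\end{lemma}

The lemma lets us break the series into pieces. Call $Y_1=(X_1,\ldots,X_N)$ a \emph{segment}. Its \emph{output} $O_1$ consists of the points of $\Pi$ that lie within $[1,N]$, without wrapping, together with their contents. We prove the next result in Section \ref{pred}.

\begin{prop}\label{red}
Fix $r\ge1$. There are $N=N_{n,r}\le n$ such that the following holds for independent copies $(Y_i,O_i)$, $1\le i\le r$, of a segment and its output. There are a function $\tau=\tau_{n,r}(Y)$ and a variable $\tilde T$, generated from $O_1,\ldots,O_r$ by a symmetric Markov kernel, such that $\tau$ converges in law to $L$ and
\begin{equation}\label{key}
\E\big(\varphi(\tilde T)\mid Y\big)-L\varphi(\tau)\cip0
\end{equation}
for every bounded continuous $\varphi$.
\end{prop}

In particular, $\tilde T$ converges in law to the convolution $L*L$. We write
\[
F_\varphi=\E(\varphi(\tilde T)\mid O_1,\ldots,O_r),\qquad g_\varphi=\E(\varphi(\tilde T)\mid Y).
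\]

\subsection{An entropy inequality}
For a bounded function $h$ of one output, let $\K h(Y_1)=\E(h(O_1)\mid Y_1)$. Put
\[
\rho=1-e^{-2(\kappa+1)},\qquad \rho'=\frac{1+\rho}2,\qquad R=\frac1\rho .
\]
The next lemma, proved in Section \ref{pent}, quantifies the information that block sampling loses. It is stated in the exponential form, which is dual to the entropy form (Carlen and Cordero-Erausquin, 2009).

\begin{lemma}\label{ent}
For each $M<\infty$, uniformly over $|h|\le M$,
\[
\log\E\exp(\K h/\rho)\le\rho^{-1}\log\E\exp(h)+o(1).
\]
\end{lemma}

We need two consequences. The first is the passage from entropy contraction to maximal correlation of Ahlswede and G\'acs (1976). The second says that a rare feature of a segment is seldom detected with probability much larger than $\rho$.

\begin{cor}\label{contr}
Fix $M>0$.
\begin{enumerate}[(i)]
\item Uniformly over $|h|\le M$, we have $\Var(\K h)\le\rho\Var(h)+o(1)$.
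\item Uniformly over sets $B$ with $p=\P(O_1\in B)\le e^{-M}$,
\[
\P(\K\mathbf 1_B>\rho')\le\omega(M)\,p+o(1),\qquad \omega(M):=\frac{2^{1/\rho}e^M}{e^{M\rho'/\rho}-1}.
\]
Here $\omega(M)\to0$ as $M\to\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), center $h$ and apply the lemma to $\epsilon h$. Expanding to second order gives $\Var(\K h)\le\rho\Var(h)+O(\epsilon)+o(1)/\epsilon^2$. Let $n\to\infty$ and then $\epsilon\to0$. For (ii), take $h=M\mathbf 1_B$. Then
\[
1+(e^{M\rho'/\rho}-1)\P(\K\mathbf 1_B>\rho')\le(1+e^Mp)^{1/\rho}+o(1)\le1+2^{1/\rho}e^Mp+o(1).
\]
\end{proof}

Let $F$ be a function of $(O_1,\ldots,O_r)$ that is bounded uniformly in $n$, and let $\K_I$ apply $\K$ in the coordinates $i\in I$. The Hoeffding components of $\K_IF$ are the functions $\K_IF_A$. Using (i) in one coordinate at a time, with $r$ fixed, we get
\begin{equation}\label{tensor}
\|\K_IF_A\|^2\le\rho^{|A\cap I|}\|F_A\|^2+o(1).
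\end{equation}
Hence $\|g_\varphi\|_{(R)}^2\le\|F_\varphi\|^2+o(1)$. Since $\|\cdot\|_{(R)}\le R^{r/2}\|\cdot\|$, it follows from (\ref{key}) that
\begin{equation}\label{decay}
\limsup_n\|L\varphi(\tau)\|_{(R)}^2\le\int|\varphi|^2\,d(L*L)
\end{equation}
for every bounded continuous $\varphi$, real or complex. The bound does not depend on $r$.

\subsection{Tails, jumps and the main result}
The next two lemmas are proved in Sections \ref{ptail} and \ref{pjump}.

\begin{lemma}\label{tail}
We have $\int e^{\lambda x}L(dx)<\infty$ for all real $\lambda$.
\end{lemma}

\begin{lemma}\label{jump}
For every $\delta>0$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\P\Big(\max_{i\le r}|\tau(Y)-\tau(Y^i)|\ge\delta\Big)=0.
\]
\end{lemma}

We can now state and prove the main result.

\begin{prop}[Necessity of a normal limit]\label{main}
Assume (I). If Scheme 1 or Scheme 2 is consistent with limit $L$, then $L$ is normal. If (II) also holds, the same is true of Schemes 3 and 4.
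\end{prop}
\begin{proof}
By Lemma \ref{tail}, the characteristic function $\psi$ of $L$ is entire. Hence there are $t_m\to\infty$ with $\psi(t_m)\ne0$. Taking $\varphi(x)=e^{\iu t_mx}$ in (\ref{decay}) gives
\[
\limsup_n\|e^{\iu t_m\tau}\|_{(R)}\le1/|\psi(t_m)| .
\]
Let $[x]_M=\max(-M,\min(x,M))$ and $\chi_M(x)=\int\big([x+y]_M-y\big)L(dy)$. This function is bounded and 1-Lipschitz. By dominated convergence we can choose $M=M(r)$ so that
\[
\int(\chi_M(x)-x)^2L(dx)\le R^{-r}.
\]
Put $\sigma=\chi_M(\tau)$. By (\ref{decay}) with $\varphi=[\cdot]_M$, the quantity $\limsup_n\|\sigma\|_{(R)}$ is bounded uniformly in $r$. Also $\limsup_n\|e^{\iu t\sigma}-e^{\iu t\tau}\|\le|t|R^{-r/2}$, so
\[
\limsup_n\|e^{\iu t_m\sigma}\|_{(R)}\le1/|\psi(t_m)|+|t_m| .
\]
Lemma \ref{jump} holds with $\sigma$ in place of $\tau$, and the limit law of $\sigma$ tends to $L$ as $r\to\infty$. If $r=r_n\to\infty$ slowly enough, the resulting sequence $\sigma_n$ therefore satisfies all the hypotheses of Proposition \ref{pool}.
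\end{proof}

Consistency is often asserted for all block lengths with $\ell\to\infty$ and $\ell=o(n)$. For assertions of that form no mixing rate is needed.

\begin{cor}
Let $(X_t)$ be a fixed stationary sequence with $\beta(q)\to0$. If Scheme 1 or Scheme 2 is consistent with limit $L$ for all $\ell\to\infty$ with $\ell=o(n)$, then $L$ is normal.
\end{cor}
\begin{proof}
Condition (I) holds for $\ell=\lceil\max\{\sqrt n,\ n\,\beta(\lfloor\sqrt n\rfloor)^{1/2}\}\rceil$.
\end{proof}

\section{Consistency for non-normal limits}\label{cons}
We now show that neither (I) nor (II) can be dropped. The statistics that we construct are artificial, and their role is to mark the boundary of Proposition \ref{main}.

\subsection{Scheme 1 with short blocks}
If $\beta(q)=O(q^{-a})$, then (I) holds whenever $\ell=o(n)$ and $\ell/n^{1/(1+a)}\to\infty$. Below this order the conclusion fails for every law. The reason is that a rare episode much longer than $\ell$ is seen by almost every resample. The proof is in Section \ref{pslow}.

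\begin{prop}\label{slow}
Let $a>0$ and let $L$ be any law on $\mathbb R$. There are a stationary sequence with $\beta(q)=O(q^{-a})$ and statistics $\hat\theta_n$ for which Scheme 1 is consistent with limit $L$ whenever $\ell=o(n^{1/(1+a)})$.
\end{prop}

\subsection{Scheme 3 and the ends of the sample}
A circular block that wraps around may reveal which observation came first, whereas a moving block does not. This is enough to change the answer, as we show in Section \ref{pcirc}.

\begin{prop}\label{circ}
Let $\ell\to\infty$ with $\ell=o(n)$. There are a stationary sequence with $\beta(2)=0$ and statistics $\hat\theta_n$ for which Scheme 3 is consistent with limit $\frac12(\delta_{-1}+\delta_1)$.
\end{prop}

In both propositions $\hat\theta_n^*$ is simply $\hat\theta_n$ evaluated at the resample.

\section{Consequences for nonstandard problems}\label{discussion}
Under (I), Proposition \ref{main} turns any non-normal limit theorem into an inconsistency theorem, with no analysis of the resampled statistic. It applies to non-Gaussian stable limits, to extreme value limits, to weighted sums of chi-square variables and to Chernoff's distribution. For vector-valued roots it can be applied to each linear combination, so the limit must be multivariate normal.

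As an example, consider a geometrically ergodic two-regime threshold autoregression with a discontinuous regression function. Under the conditions of Chan (1993), the least squares estimator of the threshold converges at rate $n$. Its limit is the left end point of the interval on which a two-sided compound Poisson process is minimal. This point is at least as far from the origin as the nearest jump, and that distance is exponentially distributed. The limit is therefore not normal. Stationary geometrically ergodic chains are exponentially $\beta$-mixing (Bradley, 2005). Hence Schemes 1 and 2 are inconsistent for every $\ell=o(n)$ with $\liminf\ell/\log n>0$.

Because $\hat\theta_n^*$ was an arbitrary function of the contents drawn, the failure cannot be repaired by tapering, reordering or reweighting the blocks. A valid method has to leave our framework. It may use shorter resamples with their own scaling, as subsampling does. It may also return to the full data, as do the smoothed bootstrap of Seijo and Sen (2011) and the reshaped criterion of Cattaneo, Jansson and Nagasawa (2020).

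We have not settled the borderline order $\ell\asymp n^{1/(1+a)}$. Our argument also does not cover random fields, or sequences that are strongly mixing but not $\beta$-mixing.

\appendix
\section{Appendix}
The letter $C$ denotes constants that do not depend on $n$.

\subsection{Functions of independent variables}
We use two known inequalities on $\{-1,1\}^d$. The first is that of Bonami (1970): for $p>2$,
\begin{equation}\label{bonami}
\|w\|_{L^p}\le\|w\|_{(p-1)} .
\end{equation}
By Minkowski's inequality it also holds for functions with values in a Euclidean space. The second is the $L^1$ Poincar\'e inequality of Ben Efraim and Lust-Piquard (2008):
\begin{equation}\label{belp}
\E|w-\E w|\le\tfrac\pi2\,\E|\nabla w| .
\end{equation}
The last step of the next proof is a second order Poincar\'e argument in the manner of Chatterjee (2009). It uses the covariance identity for Rademacher functionals of Nourdin, Peccati and Reinert (2010).

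\subsubsection{Proof of Lemma \ref{cube}}\label{pcube}
Write $f=f_n=\sum_A\hat f(A)x^A$. Let $H=(D_jD_kf)$, a symmetric matrix with zero diagonal and rows $H_j$. We use $|\cdot|$ for Euclidean and Frobenius norms.
\medskip

\noindent{\bf Step 1: moments.} Let $p=1+\sqrt R$. By (\ref{bonami}), $f$, $|\nabla f|$ and $|H|$ are bounded in $L^p$. By uniform integrability, $\max_j\E(D_jf)^2\to0$. Also
\[
\|H_j\|_{L^p}^2\le b_j:=\sum_{A\ni j}|A|R^{|A|/2}\hat f(A)^2,\qquad \sum_jb_j\le C.
\]
For every $m$,
\[
b_j\le mR^{m/2}\E(D_jf)^2+C\sup_{k>m}kR^{-k/2},
\]
so $\max_jb_j\to0$. Thus $\sum_j\E|H_j|^p\le\sum_jb_j^{p/2}\to0$, and $\max_j|H_j|\cip0$.
\medskip

\noindent{\bf Step 2: the operator norm.} We claim that $\|H\|_\op\cip0$. Otherwise $\P(\|H\|_\op>\eta)\ge\eta$ along a subsequence, for some $\eta>0$. Put $s=R-1$, fix $t=t_m>2/(s\eta)$, and let $u$ be the multilinear extension of $e^{\iu tf}$. With $D_A=\prod_{j\in A}D_j$, define
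\[
S(x)^2=\sum_As^{|A|}|D_Au(x)|^2 .
\]
By (\ref{norm}), $\E S^2=\|u\|_{(R)}^2\le C$. We can therefore choose points $x=x_n$ of the cube at which $\|H\|_\op>\eta$, the quantities $S$ and $|H|$ are bounded, and $\max_j|D_jf|$ and $\max_j|H_j|$ tend to zero. In the rest of this step $H$ is evaluated at $x$.

Take a real unit vector $v$ with $|v^\top Hv|>\eta$, and put $\delta=\max_j|H_j|^{1/2}$. The part $v''$ of $v$ formed by the entries exceeding $\delta$ in modulus has $\ell^1$ norm at most $1/\delta$. Hence $|Hv''|\le\delta$. After removing this part we have
\[
|v|\le1,\qquad\max_j|v_j|\le\delta\to0,\qquad|v^\top Hv|\ge\eta-o(1).
\]

For $z\in\mathbb C$ let $y=x+zv$. We have $D_Au(y)=\sum_{B\cap A=\emptyset}(zv)^BD_{A\cup B}u(x)$. The Cauchy--Schwarz inequality gives
\[
|D_Au(y)|^2\le e^{2|z|^2/s}\sum_{B\cap A=\emptyset}(s/2)^{|B|}|D_{A\cup B}u(x)|^2 ,
\]
and so
\begin{equation}\label{growth}
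\sum_A(s/2)^{|A|}|D_Au(y)|^2\le S(x)^2e^{2|z|^2/s}.
\end{equation}
The same bound holds for the multilinear extension $\tilde u$ of $e^{-\iu tf}$.

The multilinear extension of the pointwise product of $u$ and $\tilde u$ on the cube is the constant 1. Thus
\[
1=\sum_A\prod_{j\in A}(1-y_j^2)\,D_Au(y)\,D_A\tilde u(y).
\]
This product formula is checked directly in one variable and then tensorized. Since $|1-y_j^2|\le\delta(2|z|+|z|^2)$, the bound (\ref{growth}) shows that the terms with $A\ne\emptyset$ contribute $o(1)$, locally uniformly in $z$.

Let $U_n(z)=u(x+zv)$. By (\ref{growth}) and Montel's theorem, a subsequence converges locally uniformly to an entire function $U$ with $|U(z)|\le Ce^{|z|^2/s}$. The function $U$ has no zeros, because $U_n(z)\tilde u(x+zv)\to1$ and the second factor is locally bounded. By Hadamard's theorem, $\log U$ is a polynomial of degree at most two. The growth bound then gives $|(\log U)''(0)|\le2/s$.

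On the other hand, evaluating at $x$,
\[
(\log U_n)''(0)=\sum_{j\ne k}v_jv_k\frac{uD_jD_ku-D_ju\,D_ku}{u^2}-\sum_jv_j^2\Big(\frac{D_ju}u\Big)^2 .
\]
The last sum is at most $t^2\max_j|D_jf|^2\to0$ in modulus. Fix $j\ne k$. Let $u_{\pm\pm}$ be the four values of $u$ as $(x_j,x_k)$ varies, and let $\alpha$ be the average of the four corresponding values of $f$. Then
\[
uD_jD_ku-D_ju\,D_ku=\tfrac14(u_{++}u_{--}-u_{+-}u_{-+})=\tfrac\iu2e^{2\iu t\alpha}\sin(2tH_{jk}).
\]
Moreover, $f(x)-\alpha=x_jD_jf+x_kD_kf-x_jx_kH_{jk}\to0$ uniformly in $j,k$. Each fraction in the first sum is therefore $\iu tH_{jk}(1+o(1))$, uniformly. As $|H|$ is bounded,
\[
(\log U_n)''(0)=\iu t\,v^\top Hv+o(1).
\]
This gives $t\eta\le2/s$, a contradiction. The claim follows, and by Step 1 we also have $\E\|H\|_\op^2\to0$.
\medskip

\noindent{\bf Step 3: normality.} For $0\le\theta\le1$, let $P_\theta$ be the Markov operator that multiplies $x^A$ by $\theta^{|A|}$. Define
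\[
V=\int_0^1P_\theta\nabla f\,d\theta,\qquad \tilde H=\int_0^1\theta P_\theta H\,d\theta,\qquad\Gamma=\langle\nabla f,V\rangle .
\]
Comparing coefficients gives $\Cov(w,f)=\E\langle\nabla w,V\rangle$ for all $w$, and $D_jV_k=\tilde H_{jk}$. In particular $\E\Gamma=\Var(f)$. The rule $D_j(ab)=aD_jb+bD_ja-2x_jD_ja\,D_jb$ yields
\[
|\nabla\Gamma|\le\|H\|_\op|V|+\|\tilde H\|_\op|\nabla f|+2\|H\|_\op|\tilde H| .
\]
By Jensen's inequality, $|V|$ and $|\tilde H|$ are bounded in $L^p$, and $\E\|\tilde H\|_\op^2\le\E\|H\|_\op^2\to0$. Hence $\E|\nabla\Gamma|\to0$. By (\ref{belp}), $\E|\Gamma-\Var(f)|\to0$.

For any real $t$,
\[
|D_je^{\iu tf}-\iu te^{\iu tf}D_jf|\le C|D_jf|\min(1,|D_jf|),
\]
and $|\nabla f||V|$ is uniformly integrable. It follows that
\[
\E\big[(f-\E f)e^{\iu tf}\big]=\iu t\,\E(\Gamma e^{\iu tf})+o(1)=\iu t\Var(f)\,\E e^{\iu tf}+o(1).
\]
Since $f^2$ is uniformly integrable, every subsequential limit satisfies this identity with no error term. That is the differential equation of a normal characteristic function. \hfill$\square$

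\subsubsection{Proof of Proposition \ref{pool}}\label{ppool}
Fix $k\ge1$. For each $i\le r_n$ draw a pool of $2^k$ independent copies of $Y_i$, indexed by $\{-1,1\}^k$. Given the pools, a function $g(Y)$ becomes a function $g^\circ$ on $\{-1,1\}^{kr_n}$, whose $i$th group of $k$ signs selects the value of $Y_i$. We record three facts. In them $\E$ includes averaging over the pools, and $\E_x$ averages over the signs only.

First, $\|\Delta_Ag\|^2$ is $2^{-|A|}$ times the second moment of the alternating sum of $g$ over all replacements of $Y_i$ by $Y_i'$, $i\in A$. Within the pools, that sum vanishes if the two selections agree for some $i\in A$. Otherwise it has its original law. So the expectation of the squared norm (\ref{norm}), computed for $g^\circ$ with the groups as coordinates, is at most $\|g\|_{(R)}^2$. A monomial that involves $m$ groups has degree at most $km$. With the individual signs as coordinates we thus have
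\[
\E\|g^\circ\|_{(R^{1/k})}^2\le\|g\|_{(R)}^2 .
\]

Second, orthogonality gives
\[
\E|\E_xg^\circ-\E g|^2=\sum_{A\ne\emptyset}2^{-k|A|}\|g_A\|^2\le2^{-k}\|g\|^2 .
\]

Third, changing the $j$th sign of group $i$ replaces $Y_i$ by an independent copy. By (iii) and a union bound over $j\le k$, we get $\E\min(1,\max_j|D_j\sigma_n^\circ|)\to0$.

Let $f=\sigma_n^\circ$, let $C_m=\sup_n\|e^{\iu t_m\sigma_n}\|_{(R)}^2$, and let $\gamma$ be the standard normal law. By Markov's inequality we can fix, for each $n$, pools for which each of the four quantities
\begin{gather*}
\|f\|_{(R^{1/k})}^2,\qquad\sum_m2^{-m}C_m^{-1}\|e^{\iu t_mf}\|_{(R^{1/k})}^2,\\
\E_x\min(1,\max_j|D_jf|),\qquad\int|\E_xe^{\iu tf}-\E e^{\iu t\sigma_n}|^2\gamma(dt)
\end{gather*}
is at most five times its mean. Lemma \ref{cube} applies to the resulting functions. Along a subsequence they converge to a normal law. Its characteristic function $\psi_k$ satisfies $\int|\psi_k-\psi|^2d\gamma\le5\cdot2^{-k}$, where $\psi$ is the characteristic function of $L$. Hence $\psi_k\to\psi$ almost everywhere. This implies that the normal laws converge weakly to $L$, so $L$ is normal. \hfill$\square$

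\subsection{Proofs for Section \ref{incons}}

\subsubsection{Proof of Lemma \ref{cut}}\label{pcut}
Let $D'$ be an independent copy of $D$. For each length $\Lambda$, at most $C(\Lambda+\ell)$ blocks of that length belong to $D$. Each such block belongs to $D'$ with probability at most $C(\Lambda+\ell)/w$. Since $\E\Lambda^2\le2\ell^2$, we get
\[
\mu(D)\le C,\qquad\E\mu(D\cap D')\le C\ell/w\to0 .
\]

Fix the data and a real function $|\varphi|\le1$. Let $F$ be the conditional mean of $\varphi(T_n^*)$ given $\Pi$, when only the points in $A$ are supplied. Put $\xi_D=e^{\mu(D)}\mathbf 1\{\Pi(D)=0\}-1$. Then
\[
c_D:=\nu_{A\setminus D}(\varphi)-\nu_A(\varphi)=\E_\Pi(F\xi_D),\qquad\E_\Pi(\xi_D\xi_{D'})=e^{\mu(D\cap D')}-1 .
\]
Since $|F|\le1$ and $|c_D|\le2$,
\[
(\E_Dc_D^2)^2=\big(\E_\Pi[F\,\E_D(c_D\xi_D)]\big)^2\le\E_{D,D'}\big[c_Dc_{D'}(e^{\mu(D\cap D')}-1)\big]\le C\ell/w .
\]
The bound is uniform in the data and in $\varphi$, which proves the lemma. \hfill$\square$

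\subsubsection{Proof of Proposition \ref{red}}\label{pred}
We first choose $r$ well separated segments $Y_1,\ldots,Y_r$ of the actual series. We then find a law $\tilde\nu$, depending only on them, such that
\begin{equation}\label{tildenu}
d(\tilde\nu,L_{T_n})\cip0 .
\end{equation}

\noindent{\bf Scheme 1.} Take $r$ intervals of length $N=\lfloor(n-(r-1)q)/r\rfloor$, the first beginning at 1 and the last ending at $n$. Separate them by gaps whose lengths lie in $[q,q+r]$. Let $G$ be the set of blocks that meet a gap, and put $\tilde\nu=\nu_{\mathcal A\setminus G}$. The gaps are not random, so Lemma \ref{cut} does not apply to $G$ directly.

Let $u$ be uniform on $[N/4,N/2]$, and let $D_u$ be the set of blocks that meet $(u,u+q]$. Put $u'=n-u-q$. Given $u$, the laws of the two pairs
\[
\big((X_{u+q+1},\ldots,X_n),(X_1,\ldots,X_u)\big)\quad\text{and}\quad\big((X_1,\ldots,X_{u'}),(X_{u'+q+1},\ldots,X_n)\big)
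\]
are within $2\beta(q)$ of each other. Exchanging the two pieces carries $\mathcal A\setminus D_u$ to $\mathcal A\setminus D_{u'}$. For large $n$ it carries $G$ to its translate $G_u$ by $-(u+q)$. The computation of $T_n^*$ uses the contents of the blocks and not their positions. So the laws of
\[
d\big(\nu_{\mathcal A\setminus D_u},\nu_{\mathcal A\setminus(D_u\cup G)}\big)\quad\text{and}\quad d\big(\nu_{\mathcal A\setminus D_{u'}},\nu_{\mathcal A\setminus(D_{u'}\cup G_u)}\big)
\]
are within $2\beta(q)$ of each other.

Both $D_{u'}$ and $D_{u'}\cup G_u$ are random cuts of range of order $N$. By Lemma \ref{cut}, the second distance tends to zero in probability, and hence so does the first. By the same lemma, the two arguments of the first distance are within $o_{\P}(1)$ of $\nu_{\mathcal A}$ and $\nu_{\mathcal A\setminus G}$, respectively. Together with (\ref{shift}), this gives (\ref{tildenu}).
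\medskip

\noindent{\bf Schemes 3 and 4.} Decreasing $a_n$ if necessary, we may assume that $a_n=o(n)$. Choose $N$ so that $m=rN+(r-1)q$ lies in $[n-a_n,n-a_n+r)$. For $u\in[a_n/4,a_n/2]$, divide $(u,u+m]$ into $r$ segments of length $N$ and $r-1$ gaps of length $q$. Add a gap of length $q$ at each end. Let $D_u$ be the set of blocks that meet one of these $r+1$ gaps.

By Lemma \ref{cut}, applied with $u$ uniform, we can fix $u=u_n$ so that $d(\nu_{\mathcal A},\nu_{\mathcal A\setminus D_u})\cip0$. Each remaining block lies either in a segment or in the outer part $Y_0$, which consists of the observations before the first gap and after the last one. Let $\tilde\nu$ be the average of $\nu_{\mathcal A\setminus D_u}$ over an independent copy of $Y_0$.

The stretch $(u,u+m]$ determines $T_n'$ and the segments, and it is independent of $Y_0$ up to an error $O(\beta(q))$ in total variation. Since $d$ is bounded and convex,
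\[
\E\,d(\tilde\nu,L_{T_n'})\le\E\,d(\nu_{\mathcal A\setminus D_u},L_{T_n'})+O(\beta(q))\to0 .
\]
This gives (\ref{tildenu}).
\medskip

\noindent{\bf Conclusion.} In all cases $\tilde\nu$ is the conditional law, given the segments, of a variable generated from the pooled contents of their outputs and independent randomization. The kernel is therefore symmetric. Define $\tau$ as the unique solution of
\[
\int\arctan(y-\tau)\,\tilde\nu(dy)=\int\arctan(y)\,L(dy).
\]
The solution is a weakly continuous function of $\tilde\nu$, and it equals $t$ when $\tilde\nu=L_t$. As $T_n$ is tight, $L_{T_n}$ stays in a compact set with high probability. Thus (\ref{tildenu}) gives $\tau-T_n\cip0$, and then $\tilde\nu(\varphi)-L\varphi(\tau)\cip0$ for each bounded continuous $\varphi$.

The last statement and the convergence in law of $\tau$ involve only $Y_1,\ldots,Y_r$. Their joint law is within $(r-1)\beta(q)\to0$ of the product law, so both statements remain true for independent segments. \hfill$\square$

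\subsubsection{Proof of Lemma \ref{ent}}\label{pent}
Let $P$ be the law of $(X_1,\ldots,X_N)$, and let $\mathcal F_t$ be generated by the first $t$ coordinates. Put $Z=\E e^{\K h/\rho}$, and let $Q$ have density $e^{\K h/\rho}/Z$ with respect to $P$. This density is at most $e^{2M/\rho}$. Let $D_t$ be the relative entropy of $Q$ with respect to $P$ on $\mathcal F_t$, and put $d_t=D_t-D_{t-1}\ge0$. Then
\begin{equation}\label{total}
\sum_{t=1}^Nd_t=D_N=\rho^{-1}\E_Q\K h-\log Z .
\end{equation}
We apply the variational inequality for relative entropy conditionally on $\mathcal F_a$. For bounded $\mathcal F_b$-measurable $G$ and $a<b$, it gives
\begin{equation}\label{dv}
\E_QG\le\sum_{a<t\le b}d_t+\E_Q\log\E_P(e^G\mid\mathcal F_a).
\end{equation}

Fix $\Pi$. Let $S\subset[1,N]$ be the set of times covered by the blocks of the output, and let
\[
S^+=\{t\in[1,N]:[t,t+q]\cap S\ne\emptyset\}.
\]
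Write $S^+$ as a union of maximal intervals $(a_j,b_j]$, $1\le j\le k$, in increasing order. All but the first contain more than $q$ points, so $k\le2n/\ell$. Let $V_j=(X_t:t\in S\cap(a_j,b_j])$. Then $h(O_1)$ is a function $h_\Pi(V_1,\ldots,V_k)$.

Let $\delta_j$ be the total variation distance, under $P$, between the conditional law of $V_j$ given $\mathcal F_{a_j}$ and its unconditional law $P_j$. If $a_j=0$, then $\delta_j=0$. Otherwise $a_j\notin S^+$, so $V_j$ involves only times after $a_j+q$. In either case $\E_P\delta_j\le\beta(q)$. Define
\[
H_j=\log\int\exp h_\Pi(V_1,\ldots,V_j,v_{j+1},\ldots,v_k)\prod_{i>j}P_i(dv_i),\qquad0\le j\le k .
\]
Then $|H_j|\le M$ and $H_k=h_\Pi$. The joint law of the $V_j$ is within $k\beta(q)$ of the product law, so
\[
H_0\le\log\E_Pe^{h_\Pi}+Ck\beta(q).
\]
The variables $V_1,\ldots,V_{j-1}$ are $\mathcal F_{a_j}$-measurable, and $e^{H_j-H_{j-1}}$ has integral one when $V_j$ is integrated against $P_j$. Hence
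\[
\E_P(e^{H_j-H_{j-1}}\mid\mathcal F_{a_j})\le1+e^{2M}\delta_j .
\]
Apply (\ref{dv}) to $H_j-H_{j-1}$ on $(a_j,b_j]$, use the bound on the density of $Q$, and sum over $j$. This gives
\begin{equation}\label{fixedpi}
\E_Qh_\Pi\le\log\E_Pe^{h_\Pi}+\sum_{t\in S^+}d_t+C(n/\ell)\beta(q),
\end{equation}
where $C$ depends only on $M$ and $\rho$.

The blocks that meet $[t,t+q]$ have $\mu$-mass at most $(2/\ell)\E(\Lambda+q)=2(\kappa+1)$. So $\P(t\in S^+)\le\rho$. The numbers $d_t$ do not depend on $\Pi$. Averaging (\ref{fixedpi}) over $\Pi$, and using Jensen's inequality and (I), we get
\[
\E_Q\K h\le\log\E e^h+\rho D_N+o(1).
\]
By (\ref{total}), this is $\rho\log Z\le\log\E e^h+o(1)$. \hfill$\square$

\subsubsection{Proof of Lemma \ref{tail}}\label{ptail}
Let $W,W'$ be independent with law $L$. Take $r=1$, and apply Lemma \ref{ent} to $h=F_\varphi$ for a bounded continuous real $\varphi$. We have $\E e^{F_\varphi}\le\E e^{\varphi(\tilde T)}$ by Jensen's inequality. Letting $n\to\infty$ and using (\ref{key}), we obtain
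\begin{equation}\label{limitineq}
\E\exp\big(L\varphi(W)/\rho\big)\le\big(\E e^{\varphi(W+W')}\big)^{1/\rho}.
\end{equation}

Choose $b\ge0$ with $\P(W'\ge-b)\ge\sqrt\rho$, and let $\gamma=\rho^{-1/2}>1$. For $a\ge1$ put $W_a=\min(W^+,a)$ and $m_a(\lambda)=\E e^{\lambda W_a}$. Take $\varphi(x)=\lambda\min(x^+,a)$ with $\lambda>0$. This function is subadditive, and $L\varphi(W)\ge\sqrt\rho\,\lambda(W_a-b)$. So (\ref{limitineq}) gives
\begin{equation}\label{iterate}
m_a(\gamma\lambda)\le e^{\gamma\lambda b}\,m_a(\lambda)^{2/\rho}.
\end{equation}

We may assume that $\P(W>0)>0$. Define $\lambda_a$ by $m_a(\lambda_a)=2$. It is nonincreasing in $a$. By (\ref{iterate}), the variables $e^{\lambda_aW_a}$ are bounded in $L^\gamma$, and hence uniformly integrable. If $\lambda_a\to0$, their means would tend to 1, which is impossible. Thus $\lambda_a\downarrow\lambda_*>0$ and $\E e^{\lambda_*W^+}\le2$.

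Letting $a\to\infty$ in (\ref{iterate}), we find successively that $\E e^{\gamma^j\lambda_*W^+}<\infty$ for all $j$. The left tail is treated in the same way. \hfill$\square$

\subsubsection{Proof of Lemma \ref{jump}}\label{pjump}
Write $Y_{-i}$ for the segments other than $Y_i$. In this proof the constants do not depend on $r$, and $o(1)$ refers to $n\to\infty$ with $r$ fixed.
\medskip

\noindent{\bf Step 1: variance due to one output.} Let $|\varphi|\le1$ be real and put $F=F_\varphi$. Define
\[
w_i=\E(F\mid O_i,Y_{-i})-\E(F\mid Y_{-i}),\qquad v_i=\E(w_i^2\mid Y_{-i}).
\]
We claim that, for $\eta>0$ and large $r$,
\begin{equation}\label{small}
\E v_1\le C/r+o(1),\qquad\P(v_1>\eta)\le C_\eta/r^2+o(1).
\end{equation}
Let $e_m=\sum_{|A|=m}\|F_A\|^2$, so that $\sum_me_m\le1$. By symmetry, $\|F_A\|$ depends only on $|A|$. Using (\ref{tensor}) with $I=[2,r]$, we get
\begin{align*}
\|w_1\|^2&\le\sum_m\frac mr\rho^{m-1}e_m+o(1)\le\frac Cr+o(1),\\
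\|w_1-\E_jw_1\|^2&\le\sum_m\frac{m(m-1)}{r(r-1)}\rho^{m-1}e_m+o(1)\le\frac C{r^2}+o(1),\qquad j\ge2.
\end{align*}
The first line is the first claim.

Let $k=\lceil4/\eta\rceil\le r$ and $\bar w=\E_2\cdots\E_kw_1$. By the second line, $\|w_1-\bar w\|^2\le Ck/r^2+o(1)$. Given $Y_{k+1},\ldots,Y_r$, the conditional mean of $F$ is a symmetric function of $O_1,\ldots,O_k$ bounded by one. The function $\bar w$ is one of its $k$ first order Hoeffding components, which are orthogonal and have equal norms. Hence $\E(\bar w^2\mid Y_{-1})\le1/k$, and
\[
v_1\le\eta/2+2\E\big((w_1-\bar w)^2\mid Y_{-1}\big).
\]
Markov's inequality now gives the second claim.
\medskip

\noindent{\bf Step 2: choice of test functions.} Fix $\delta,M_0>0$ and put $c=(1-\rho')/4$. Choose $\lambda>0$ with $e^{-\lambda\delta}<c$, and let
\[
\varphi_\pm(x)=\exp(\pm\lambda[x]_M-\lambda M).
\]
By Lemma \ref{tail}, $e^{\lambda M}L\varphi_\pm(x)\to e^{\pm\lambda x}\int e^{\pm\lambda y}L(dy)$ locally uniformly as $M\to\infty$. We can therefore fix $M$ so that
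\begin{equation}\label{steep}
L\varphi_+(x)<c\,L\varphi_+(x+\delta),\qquad L\varphi_-(x+\delta)<c\,L\varphi_-(x)\qquad\text{for }|x|\le M_0+\delta .
\end{equation}
Put $\epsilon=e^{-2\lambda M}/6$, so that $6\epsilon\le\varphi_\pm\le1$.
\medskip

\noindent{\bf Step 3: comparison of $Y$ and $Y^i$.} Given $Y_{-i}$, let $B_i$ be the set of outputs at which $|w_i|>\epsilon$ for at least one of $\varphi_+$ and $\varphi_-$. Let $p_i=\P(O_i\in B_i\mid Y_{-i})$. By Chebyshev's inequality, (\ref{small}) also holds with $p_1$ in place of $v_1$, with constants that depend on $\epsilon$.

Call a value $y$ of the $i$th segment \emph{quiet} if $\K\mathbf 1_{B_i}(y)\le\epsilon$, and \emph{exposed} if $\K\mathbf 1_{B_i}(y)>\rho'$. Given $Y_{-i}$, the probability that neither $Y_i$ nor $Y_i'$ is quiet is at most $(p_i/\epsilon)^2$. By Corollary \ref{contr}(ii), on $\{p_i\le e^{-M'}\}$ the probability that one of them is exposed is at most $2\omega(M')p_i+o(1)$.

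Let $\mathcal E$ be the event that, for every $i$, at least one of $Y_i,Y_i'$ is quiet and neither is exposed. Then
\[
\P(\mathcal E^c)\le r\,\P(p_1>e^{-M'})+\big(e^{-M'}\epsilon^{-2}+2\omega(M')\big)\,r\,\E p_1+o(1).
\]
Letting $n$, $r$ and $M'$ tend to infinity in that order, we get $\lim_r\limsup_n\P(\mathcal E^c)=0$.

On $\mathcal E$, fix $i$ and label the pair $\{Y,Y^i\}$ as $\{y^\circ,y\}$, where the $i$th segment of $y^\circ$ is quiet. Let $g$ be either of the functions $g_{\varphi_\pm}$, and let $\bar g=\E(g\mid Y_{-i})$. The function $g$ is obtained by averaging $\bar g+w_i$, which takes values in $[0,1]$, over the $i$th output. Consequently
\[
g(y^\circ)\le\bar g+2\epsilon,\qquad g(y)\ge(1-\rho')(\bar g-\epsilon).
\]
Since $g(y^\circ)\ge6\epsilon$, it follows that $g(y)\ge2c\,g(y^\circ)$. Now (\ref{key}) applies at each of the $r+1$ points $Y,Y^1,\ldots,Y^r$. So on $\mathcal E$, outside an event of probability $o(1)$, we have for all $i$ and both signs
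\begin{equation}\label{dom}
L\varphi_\pm(\tau(y))\ge c\,L\varphi_\pm(\tau(y^\circ)).
\end{equation}

Suppose also that $|\tau(Y)|\le M_0$ and $|\tau(y)-\tau(y^\circ)|\ge\delta$. Then some interval $[x,x+\delta]$ with $|x|\le M_0+\delta$ lies between $\tau(y)$ and $\tau(y^\circ)$. The function $L\varphi_+$ is nondecreasing and $L\varphi_-$ is nonincreasing. So (\ref{steep}) contradicts (\ref{dom}), with the sign $+$ if $\tau(y)<\tau(y^\circ)$ and with the sign $-$ otherwise.

The iterated upper limit in the lemma is therefore at most $L\{|x|\ge M_0\}$, and $M_0$ was arbitrary. \hfill$\square$

\subsection{Proofs for Section \ref{cons}}
In both constructions $c_n=1$ and $\theta_n=0$.

\subsubsection{Proof of Proposition \ref{slow}}\label{pslow}
Let $(N_s,W_s,\xi_s)$, $s\in\mathbb Z$, be i.i.d. triples with independent components. Here $\P(N_s>x)=x^{-1-a}$ for $x\ge1$, $W_s$ has law $L$, and $\xi_s$ is uniform on $(0,1)$. Say that $s$ is active at time $t$ if $s\le t<s+N_s$. The number of indices active at $t$ is positive and almost surely finite. Let $s(t)$ be the one with the largest $N_s$, and put
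\[
X_t=(N_{s(t)},W_{s(t)},\xi_t).
\]
Unless some $s\le0$ is active at time $q$, the future $(X_t)_{t\ge q}$ agrees with the sequence built from the indices $s\ge1$ alone. That sequence is independent of $(X_t)_{t\le0}$. Hence $\beta(q)\le2\sum_{j\ge q}j^{-1-a}=O(q^{-a})$.

Let $Q_L$ be the quantile function of $L$. For $x=(x_1,\ldots,x_n)$, let $\hat\theta_n(x)$ be the second coordinate of the first entry whose first coordinate is maximal. If two entries of $x$ coincide, add $Q_L$ evaluated at the third coordinate of $x_1$. The observations are almost surely distinct, so $T_n$ has law $L$.

Let $s_n$ maximize $N_s$ over $1\le s\le n$. Then $s_n$ is uniform on $[1,n]$, and $n^{-1/(1+a)}N_{s_n}$ has a positive limit in law. The indices $s\le0$ that are active at time 1 have $N_s=O_{\P}(1)$. So with probability tending to one, $N_{s_n}$ is the largest first coordinate in the sample, and it appears throughout an interval of at least $N_{s_n}$ times contained in $[1,n-\ell]$. The conditional probability that no block starts in this interval is at most
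\[
(1-N_{s_n}/n)^{\lfloor n/\ell\rfloor}\cip0 .
\]
Also, with probability tending to one, two blocks of the resample overlap. On these events $T_n^*-T_n=Q_L(\xi_s)$, where $s$ is the start of the first block. By the law of large numbers, the conditional law of this variable converges to $L$. \hfill$\square$

\subsubsection{Proof of Proposition \ref{circ}}\label{pcirc}
Let $X_t=(\xi_t,\xi_{t+1})$, where the $\xi_t$ are i.i.d. uniform on $(0,1)$. For a point $z\in\mathbb R^2$, write $z'$ and $z''$ for its coordinates, and let $\varsigma(z)$ be the sign of $z'-1/2$. Say that $x=(x_1,\ldots,x_n)$ has a break at $j<n$ if $x_j''\ne x_{j+1}'$. Put $p=1/\{2(1-e^{-1})\}<1$, and define $\hat\theta_n$ as follows.
\begin{enumerate}
\item If $x$ has no break, $\hat\theta_n(x)=\varsigma(x_1)$.
\item If $x$ has a break at a position not divisible by $\ell$, and $j$ is the first such position, $\hat\theta_n(x)=2\varsigma(x_{j+1})\mathbf 1\{x_1'\le p\}$.
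\item Otherwise $\hat\theta_n(x)=0$.
\end{enumerate}
The data have no break, so $T_n=\varsigma(X_1)$ is a symmetric sign.

With probability tending to one the resample has a break at $\ell$. A break inside a block occurs exactly where that block passes from $X_n$ to $X_1$. Each block does so with probability $(\ell-1)/n$. The probability that some block does so therefore tends to $1-e^{-1}$, and this event is asymptotically independent of the first block. The conditional probability that the first resampled observation has first coordinate at most $p$ tends to $p$.

Hence $T_n^*=2\varsigma(X_1)$ with conditional probability tending to $1/2$, and $T_n^*=0$ with conditional probability tending to $1/2$. The conditional law of $T_n^*-T_n$ thus converges to $\frac12(\delta_{-1}+\delta_1)$. \hfill$\square$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
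\item Ahlswede, R. and G\'acs, P. (1976). Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4, 925--939.
\item Ben Efraim, L. and Lust-Piquard, F. (2008). Poincar\'e type inequalities on the discrete cube and in the CAR algebra. \emph{Probab. Theory Related Fields} 141, 569--602.
\item Bonami, A. (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20, 335--402.
\item Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2, 107--144.
\item Carlen, E. A. and Cordero-Erausquin, D. (2009). Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19, 373--405.
\item Carlstein, E. (1986). The use of subseries values for estimating the variance of a general statistic from a stationary sequence. \emph{Ann. Statist.} 14, 1171--1179.
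\item Cattaneo, M. D., Jansson, M. and Nagasawa, K. (2020). Bootstrap-based inference for cube root asymptotics. \emph{Econometrica} 88, 2203--2219.
\item Chan, K. S. (1993). Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. \emph{Ann. Statist.} 21, 520--533.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
\item Chung, F. R. K., Graham, R. L., Frankl, P. and Shearer, J. B. (1986). Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 23--37.
\item Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. \emph{Rev. Econ. Stud.} 86, 377--412.
\item Gin\'e, E. and Zinn, J. (1989). Necessary conditions for the bootstrap of the mean. \emph{Ann. Statist.} 17, 684--691.
\item Kosorok, M. R. (2008). Bootstrapping the Grenander estimator. \emph{IMS Collections} 1, 282--292.
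\item K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.} 17, 1217--1241.
\item Lahiri, S. N. (1995). On the asymptotic behaviour of the moving block bootstrap for normalized sums of heavy-tail random variables. \emph{Ann. Statist.} 23, 1331--1349.
\item Liu, R. Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In \emph{Exploring the Limits of Bootstrap}, 225--248. Wiley.
\item Mammen, E. (1992). Bootstrap, wild bootstrap, and asymptotic normality. \emph{Probab. Theory Related Fields} 93, 439--455.
\item Nourdin, I., Peccati, G. and Reinert, G. (2010). Stein's method and stochastic analysis of Rademacher functionals. \emph{Electron. J. Probab.} 15, 1703--1742.
\item Politis, D. N. and Romano, J. P. (1992). A circular block-resampling procedure for stationary data. In \emph{Exploring the Limits of Bootstrap}, 263--270. Wiley.
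\item Politis, D. N. and Romano, J. P. (1994). The stationary bootstrap. \emph{J. Amer. Statist. Assoc.} 89, 1303--1313.
\item Radulovi\'c, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. \emph{Statist. Probab. Lett.} 28, 65--72.
\item Seijo, E. and Sen, B. (2011). Change-point in stochastic design regression and the bootstrap. \emph{Ann. Statist.} 39, 1580--1607.
\item Sen, B., Banerjee, M. and Woodroofe, M. (2010). Inconsistency of bootstrap: the Grenander estimator. \emph{Ann. Statist.} 38, 1953--1977.
\item Sharipov, O. Sh. and Wendler, M. (2013). Normal limits, nonnormal limits, and the bootstrap for quantiles of dependent data. \emph{Statist. Probab. Lett.} 83, 1028--1035.
\item Tewes, J., Politis, D. N. and Nordman, D. J. (2019). Convolved subsampling estimation with applications to block bootstrap. \emph{Ann. Statist.} 47, 468--496.
\end{list}
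\end{document}
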